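\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array,enumitem,float}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\numberwithin{algorithm}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
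\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Fixed-Penalty Linearized Augmented Lagrangian Methods:\\
Optimal Complexity, Inequality Constraints, and Gradient Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Deng, Wang, and Wen showed that a linearized augmented Lagrangian method
with a fixed penalty and the classical multiplier update finds an
$\eps$-approximate Karush--Kuhn--Tucker (KKT) pair in $\cO(\eps^{-2})$
iterations. Their theorem requires equality constraints with linearly
independent gradients, a nearly feasible start, and an exact linear solve at
every iteration. We prove the same rate for equality and inequality constraints,
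without strict complementarity, even when the primal update is one gradient
step. With inexact Gauss--Newton steps, the method converges whenever the
penalty and proximal parameters exceed two separate thresholds, and its oracle
complexity matches a lower bound up to an absolute constant. If the multipliers
are also projected onto a fixed ball, the gradient method attains
$\cO(\eps^{-2})$ from infeasible starts under a Polyak--{\L}ojasiewicz condition
that allows dependent constraints. Its stochastic version needs
$\cO(\eps^{-3})$ samples and no restarts. Two examples rule out the natural
stronger statements. Without the projection, the method can fail from a distant
start for every choice of parameters. Under the Mangasarian--Fromovitz condition
alone, it can fail from points arbitrarily close to a KKT pair.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider the nonlinear program
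\begin{equation}
 \min_{x\in\R^n} f(x)\qquad\text{subject to}\qquad
 c_i(x)=0\ \ (i\in\cE),\qquad c_i(x)\le0\ \ (i\in\cI),
 \label{eq:problem}
\end{equation}
where $\cE$ and $\cI$ partition $\{1,\ldots,m\}$ and all functions may be
nonconvex. Let $\grad c(x)\in\R^{n\times m}$ have columns $\grad c_i(x)$, and
let $\Pi$ be the projection onto
$\cK:=\{\lambda\in\R^m:\lambda_i\ge0\text{ for }i\in\cI\}$. The augmented
Lagrangian method (ALM) of Hestenes, Powell, and
Rockafellar~\cite{Hestenes,Powell,Rockafellar} alternates between decreasing
\[
 \cL_\rho(x,\lambda):=f(x)+\frac1{2\rho}
 \bigl(\norm{\Pi(\lambda+\rho c(x))}^2-\norm{\lambda}^2\bigr)
\]
in $x$ and setting $\lambda_{k+1}=\Pi(\lambda_k+\rho c(x_{k+1}))$. Alacaoglu and
Wright~\cite{AW} asked whether a constant penalty and large dual steps are
compatible with the $\cO(\eps^{-3})$ complexity known for growing penalties.
Liu, Deng, Wang, and Wen~\cite[Theorem~2.12]{LDWW} obtained $\cO(\eps^{-2})$ for
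their nonlinear-residual linearized ALM (NR-LALM), which solves one linear system
per iteration. They assume $\cI=\emptyset$, a uniform linear independence
constraint qualification (LICQ), and a nearly feasible start, and they list
inequalities, inexact solves, and globalization among the open problems. This
paper treats these three problems and finds the correct dependence of the bound
on the data.

\subsection{Linearized ALM with model steps or gradient steps}

We analyze an inexact form of NR-LALM that admits inequalities, and also the
fully explicit iteration
\begin{equation}
 x_{k+1}=x_k-\frac1\beta\grad_x\cL_\rho(x_k,\lambda_k),\qquad
 \lambda_{k+1}=\Pi\bigl(\lambda_k+\rho c(x_{k+1})\bigr).
 \label{eq:explicit}
\end{equation}
Let $G$ and $M$ bound $\grad f$ and $\grad c$, let $L_f$ and $L_c$ be their
Lipschitz constants, and let $\sigma$ be the LICQ constant. Let $r$ be the width
of the regularity region and $\Delta_f$ the initial objective gap. Put
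\begin{equation}
 L:=L_f+\frac{L_cG}{\sigma}+\frac Gr,\qquad \kappa:=\frac M\sigma .
 \label{eq:L}
\end{equation}
The results are the following.
\begin{enumerate}[leftmargin=1.8em,itemsep=0.2em]
\item Under LICQ for the nearly active constraints, inexact NR-LALM converges
for all $\beta\gtrsim L$ and $\rho\gtrsim L/\sigma^2$, where the implied
constants are absolute. At these thresholds it needs
$\cO((L\Delta_f+G^2)\eps^{-2})$ oracle calls, with $\cO(\kappa)$
Jacobian--vector products per call. Iteration~\eqref{eq:explicit} needs
$\cO(\kappa^2(L\Delta_f+G^2)\eps^{-2})$ steps (Theorem~\ref{thm:det} and
Corollary~\ref{cor:counts}).

\item If the multipliers in \eqref{eq:explicit} are projected onto a fixed ball,
the $\cO(\eps^{-2})$ rate holds from any start in a region where a
Polyak--{\L}ojasiewicz (PL) condition holds (Theorem~\ref{thm:safe}). For
equality constraints this is the usual regularity condition of the
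$\cO(\eps^{-3})$ literature. It does not require LICQ. Stochastic objectives
cost $\cO(\eps^{-3})$ samples (Corollary~\ref{cor:stoch}).

\item The oracle bound and the penalty threshold in item~1 are optimal up to
absolute constants. The initialization condition in item~1 cannot be deleted,
and the Mangasarian--Fromovitz constraint qualification (MFCQ) is not sufficient
in item~1 or item~2 (Section~\ref{sec:sharp}).
\end{enumerate}

For comparison, the conditions \cite[(2.5)]{LDWW} imply
$\rho\sigma^2\ge32\beta$, whereas a stable gradient step needs
$\beta\gtrsim\rho M^2$. They also force $\beta\ge3\kappa^2L_cG/\sigma$, and the
complexity constant in \cite{LDWW} is at least $8\beta$ times the initial
Lyapunov gap. Thus, even for equality constraints and exact solves, item~1
removes a factor $\kappa^2$ from the term $L_cG/\sigma$.

\subsection{Related work}

Besides \cite{LDWW}, fixed-penalty $\cO(\eps^{-2})$ bounds for nonconvex
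constraints are known for a Gauss--Newton method with a linearized multiplier
update~\cite{EN}. Zhu and Li~\cite{ZL} obtain this rate for composite inequality
constraints with a smoothed prox-linear ALM. They assume exact subproblem
solutions, a feasible start, an LICQ-type condition, and strict complementarity.
Smoothed methods with small dual steps attain it for affine or convex
constraints~\cite{ZhangLuo,PSZ}. Exact penalty and Fletcher penalty methods
attain it by solving subproblems or linear systems~\cite{CGT,GEB}. Moon et
al.~\cite{Moon} state an $\widetilde\cO(\eps^{-2})$ bound for a different,
proximal-perturbed Lagrangian.

Under PL-type conditions, inexact ALMs and perturbed gradient methods with
growing penalties reach $\widetilde\cO(\eps^{-3})$~\cite{LiEtAl,Lu}; see
also~\cite{Sahin,AW}. For stochastic objectives, a penalty method needs
$\widetilde\cO(\eps^{-3})$ samples~\cite{LMX}. Li, Deng, Hu, and
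Cui~\cite{LDHC} recently obtained $\cO(\eps^{-5/2})$ for composite problems,
with explicit steps, a constant penalty, and an accuracy-dependent dual
regularization. They assume no constraint regularity, and they show that
accuracy-independent parameters cost $\Omega(\eps^{-4})$ in the worst case for a
family of linearized ALMs. Table~\ref{tab:comparison} lists the closest results.

\begin{table}[H]
\caption{Closest deterministic results.}
\label{tab:comparison}
\centering\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{@{}lllll@{}}
\toprule
Method & Primal update & Problem and regularity & Parameters & Complexity\\
\midrule
Inexact ALM~\cite{LiEtAl} & inner loop & equalities; PL & growing $\rho$
 & $\widetilde\cO(\eps^{-3})$\\
Fast LRALM~\cite{LDHC} & explicit & composite; none & depend on $\eps$
 & $\cO(\eps^{-5/2})$\\
Zhu--Li~\cite{ZL} & exact prox-linear & inequalities; LICQ, strict compl.
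 & fixed & $\cO(\eps^{-2})$\\
NR-LALM~\cite{LDWW} & exact linear solve & equalities; LICQ & fixed
 & $\cO(\eps^{-2})$\\
Theorem~\ref{thm:det} & inexact or explicit & both types; LICQ & fixed
 & $\cO(\eps^{-2})$\\
Theorem~\ref{thm:safe} & explicit & both types; PL, infeasible start & fixed
 & $\cO(\eps^{-2})$\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients come from earlier work. The idea of adding a
successive-difference term to the potential and using the resulting second
differences is taken from the analysis of affine constraints by Hong,
Hajinezhad, and Zhao~\cite{HHZ}; Xie and Wright~\cite{XW} used such a potential
for nonlinear equalities. The treatment of the linearization error and the
induction for localization follow the plan of~\cite{LDWW}. For equalities,
\eqref{eq:explicit} is a primal--dual method with an extrapolated
multiplier~\cite{CP,RL}. Bounded multiplier sets are a standard
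safeguard~\cite{ABMS,ZL}.

\subsection{Organization}

Section~\ref{sec:deterministic} treats the classical update under LICQ, and
Section~\ref{sec:safe} treats the safeguarded method.
Section~\ref{sec:sharp} contains the lower bound and the counterexamples.
Section~\ref{sec:conclusion} concludes.

\section{Linearized augmented Lagrangian method under LICQ}
\label{sec:deterministic}

After stating the assumptions, we write both primal steps as one perturbed
primal--dual system. We then bound the multipliers and prove descent in a single
induction, from which the complexity bounds follow.

\subsection{Stationarity and local regularity assumptions}

Norms are Euclidean or spectral, and $f$ and $c$ are continuous on $\R^n$. Write
$\cL(x,\lambda):=f(x)+\ip{\lambda}{c(x)}$, and let $v(x):=\Pi(c(x))$ be the
constraint violation. The normal cone of a convex set $Y$ at $y$ is $N_Y(y)$.
For an index set $T$, the vector $z_T$ agrees with $z$ on $T$ and is zero
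elsewhere.

\begin{definition}
For $\lambda\in\cK$, set
\[
 \cF(x,\lambda):=\dist\bigl(c(x),N_\cK(\lambda)\bigr),\qquad
 \cR(x,\lambda):=\bigl(\norm{\grad_x\cL(x,\lambda)}^2
 +\cF(x,\lambda)^2\bigr)^{1/2}.
\]
We call $(x,\lambda)$ an $\eps$-KKT pair if $\cR(x,\lambda)\le\eps$.
\end{definition}

The cone $N_\cK(\lambda)$ consists of the vectors that vanish on
$T=\cE\cup\supp\lambda$ and are nonpositive elsewhere. Hence $\cF$ controls both
feasibility and complementarity:
\begin{equation}
 \norm{v(x)}\le\cF(x,\lambda),\qquad
 \norm{c_T(x)}\le\cF(x,\lambda),\qquad
 |\ip{\lambda}{c(x)}|\le\norm\lambda\,\cF(x,\lambda).
 \label{eq:Ffacts}
\end{equation}
If $\cI=\emptyset$, then $\cR$ is the residual used in~\cite{LDWW}.

\begin{assumption}
\label{ass:smooth}
The functions $f$ and $c$ are differentiable on an open set $\cU\ni x_0$. On
$\cU$, we have $f\ge\underline f$, $\norm{\grad f}\le G$, and
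$\norm{\grad c}\le M$, where $G,M>0$, and $\grad f$ and $\grad c$ are Lipschitz
with constants $L_f$ and $L_c$. We write $\Delta_f:=f(x_0)-\underline f$.
\end{assumption}

\begin{assumption}
\label{ass:licq}
There are $\sigma\in(0,M]$ and $r>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.1em]
\item For $x\in\cU$, we have $\norm{\grad c(x)u}\ge\sigma\norm u$ for all $u$
supported on
\[
 \cA(x):=\cE\cup\{i\in\cI:c_i(x)\ge-r(\sigma+\norm{\grad c_i(x)})\}.
\]
\item The set $\cU$ contains the closed $r$-ball around each point of
\[
 \cS:=\{x\in\cU:f(x)\le f(x_0)+Gr,\ \norm{v(x)}\le\sigma r\}.
\]
\end{enumerate}
\end{assumption}

Only nearly active constraints enter (i), so $m$ may exceed $n$. If
$\cI=\emptyset$ and $\cU=\R^n$, then $r$ is arbitrary and the term $G/r$ in
\eqref{eq:L} is negligible. Corollary~\ref{cor:compact} derives both assumptions
from ordinary LICQ.

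\subsection{Algorithm and preliminary estimates}

Fix $\beta,\rho>0$ and put $\mu:=\min\{\beta,\rho\sigma^2\}$. The number
$\eta\in(0,1/160]$ is an absolute constant that will be fixed in
Theorem~\ref{thm:localization}. The model at iteration $k$ is the strongly
convex function
\[
 m_k(p):=\ip{\grad f(x_k)}{p}
 +\frac1{2\rho}\bigl\|\Pi\bigl(\lambda_k+\rho c(x_k)
 +\rho\grad c(x_k)^\top p\bigr)\bigr\|^2+\frac\beta2\norm p^2 .
\]

\begin{algorithm}[H]
\caption{Fixed-penalty linearized ALM}
\label{alg:lalm}
\begin{algorithmic}[1]
\Require $x_0$, $\lambda_0\in\cK$, $\beta,\rho>0$, and a step type, (M) or (G).
\For{$k=0,1,2,\ldots$}
\State (M) Choose any $p_k$ with
 $\norm{\grad m_k(p_k)}^2\le\eta\beta\mu\norm{p_k}^2$; or
\Statex \hspace{\algorithmicindent}(G) set
 $p_k=-\beta^{-1}\grad_x\cL_\rho(x_k,\lambda_k)$.
\State Set $x_{k+1}=x_k+p_k$ and
 $\lambda_{k+1}=\Pi(\lambda_k+\rho c(x_{k+1}))$.
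\EndFor
\end{algorithmic}
\end{algorithm}

We call (M) a model step and (G) a gradient step. With $\cI=\emptyset$ and exact
minimization of $m_k$, the algorithm is NR-LALM. For the analysis, set
$y_0:=\lambda_0$ and
\[
 y_{k+1}:=\Pi\bigl(\lambda_k+\rho c(x_k)+\rho\grad c(x_k)^\top p_k\bigr)
 \ \text{ for (M)},\qquad y_{k+1}:=\lambda_{k+1}\ \text{ for (G)}.
\]
These vectors are available at no extra cost and do not affect the iteration.

\begin{assumption}
\label{ass:param}
The parameters satisfy $L\le\eta\mu$ and, for gradient steps,
$\rho M^2\le\eta\beta$. The initial pair satisfies
\begin{equation}
 \norm{\grad_x\cL(x_0,\lambda_0)}\le G,\qquad
 \cF(x_0,\lambda_0)\le\frac{\sigma G}{\sqrt{\beta\mu}} .
 \label{eq:init}
\end{equation}
\end{assumption}

A feasible $x_0$ with $\lambda_0=0$ satisfies \eqref{eq:init}. Since
$G/\mu\le\eta r$, condition \eqref{eq:init} implies $x_0\in\cS$.

Put $q_k:=y_{k+1}-y_k$, $p_{-1}:=0$, and $q_{-1}:=0$. Define
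\begin{align*}
 d_k&:=c(x_{k+1})-c(x_k)-\grad c(x_k)^\top p_k,&
 e_k&:=\beta p_k+\grad_x\cL(x_k,y_{k+1}),\\
 W_k&:=\beta\norm{p_k}^2+\rho^{-1}\norm{q_k}^2,&
 D_k&:=\beta\norm{p_k-p_{k-1}}^2+\rho^{-1}\norm{q_k-q_{k-1}}^2,\\
 \widehat W_k&:=W_k-2\ip{e_k}{p_k},&
 P_k&:=\norm{p_k}^2+\norm{p_{k-1}}^2+\norm{p_{k-2}}^2 .
\end{align*}
If $[x_k,x_{k+1}]\subset\cU$, then $\norm{d_k}\le L_c\norm{p_k}^2/2$. The
multiplier update will be used in the form
\begin{equation}
 n_k:=\rho\bigl(c(x_{k+1})+\delta_k\bigr)-q_k\in N_Y(y_{k+1}),\qquad
 \norm{\delta_k}\le\frac{L_c}2\bigl(\norm{p_k}^2+\norm{p_{k-1}}^2\bigr).
 \label{eq:dual}
\end{equation}

\begin{lemma}
\label{lem:fit}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:param} hold, and suppose that
$[x_j,x_{j+1}]\subset\cU$ for $j\le k$. Then \eqref{eq:dual} holds with $Y=\cK$
for some $\delta_k$, and
\begin{equation}
 \norm{\lambda_{k+1}-y_{k+1}}\le\rho\norm{d_k},\qquad
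 \norm{e_k}^2\le\eta\beta\bigl(\mu\norm{p_k}^2+D_k\bigr).
 \label{eq:error}
\end{equation}
\end{lemma}

\begin{proof}
For (M), we have $y_{k+1}=\Pi(\lambda_k+\rho c(x_{k+1})-\rho d_k)$.
Nonexpansiveness of $\Pi$ gives the first bound in \eqref{eq:error}, and
\eqref{eq:dual} holds with $\delta_k=(\lambda_k-y_k)/\rho-d_k$. The second bound
holds because $e_k=\grad m_k(p_k)$.

For (G), take $\delta_k=0$. With $\hat y_k:=\Pi(\lambda_k+\rho c(x_k))$, we have
$e_k=\grad c(x_k)(\lambda_{k+1}-\hat y_k)$. For $k\ge1$, we claim that
\[
 \hat y_k=\Pi(\lambda_k+q_{k-1}).
\]
If $i\in\cE$ or $\lambda_{k,i}>0$, then $\rho c_i(x_k)=q_{k-1,i}$. Otherwise
$\lambda_{k,i}=0$, $c_i(x_k)\le0$, and $q_{k-1,i}\le0$, so the $i$th components
of both sides vanish. This proves the claim. Since
$\lambda_{k+1}=\Pi(\lambda_k+q_k)$, we obtain
$\norm{e_k}^2\le M^2\norm{q_k-q_{k-1}}^2\le\eta\beta D_k$. For $k=0$, use
$\norm{e_0}\le\rho M^2\norm{p_0}\le\eta\beta\norm{p_0}$ and $D_0=W_0$.
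\end{proof}

The next lemma uses no constraint qualification. It will be applied again in
Section~\ref{sec:safe}.

\begin{lemma}
\label{lem:basic}
Let Assumption~\ref{ass:smooth} hold, let $Y$ be closed and convex, and let
$k\ge1$. Consider any points $x_j$ and $y_j\in Y$ with $\norm{y_j}\le\Lambda$,
$0\le j\le k+1$, and put $p_j=x_{j+1}-x_j$. Suppose that
$[x_j,x_{j+1}]\subset\cU$ and \eqref{eq:dual} hold for $j\le k$. With
$\ell:=L_f+L_c\Lambda$ and $\cL_j:=\cL(x_j,y_j)$, we have
\begin{align}
 \cL_{k+1}-\cL_k&\le-\frac{W_k}2+\frac2\rho\norm{q_k}^2+\frac{D_k}2
   +\frac{\norm{e_k}^2}{2\beta}+\ell P_k,\label{eq:A}\\
 \widehat W_k-\widehat W_{k-1}&\le-\frac{D_k}2-\frac2\rho\ip{n_k}{q_k}
   +\frac2\beta\norm{e_{k-1}}^2+5\ell P_k,\label{eq:B}\\
 \norm{\grad c(x_k)q_k}^2&\le4\bigl(\beta D_k+\ell^2P_k
   +\norm{e_k}^2+\norm{e_{k-1}}^2\bigr).\label{eq:C}
\end{align}
Moreover, $\ip{n_k}{q_k}\ge0$.
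\end{lemma}

\begin{proof}
The definition of the normal cone gives
$\ip{n_k}{q_k}\ge0\ge\ip{n_{k-1}}{q_k}$. Also $\norm{q_k}\le2\Lambda$, and
$\grad_x\cL(\cdot,y_j)$ is $\ell$-Lipschitz on $\cU$. Hence
\begin{align*}
 \cL_{k+1}-\cL(x_k,y_{k+1})
 &\le\ip{e_k-\beta p_k}{p_k}+\frac\ell2\norm{p_k}^2
 \le-\frac{\beta-\ell}2\norm{p_k}^2+\frac{\norm{e_k}^2}{2\beta},\\
 \cL(x_k,y_{k+1})-\cL_k
 &=\ip{q_k}{c(x_k)}
 \le\frac1\rho\ip{q_k}{q_{k-1}}
 +\ell\bigl(\norm{p_{k-1}}^2+\norm{p_{k-2}}^2\bigr).
\end{align*}
Adding these bounds and using
$\ip{q_k}{q_{k-1}}\le\frac32\norm{q_k}^2+\frac12\norm{q_k-q_{k-1}}^2$ gives
\eqref{eq:A}.

Let $h_k:=\grad_x\cL(x_k,y_k)-\grad_x\cL(x_{k-1},y_k)$, so that
$\norm{h_k}\le\ell\norm{p_{k-1}}$. Differences of the definitions of $e_k$ and
$n_k$ give
\begin{align*}
 \beta(p_k-p_{k-1})&=-\grad c(x_k)q_k-h_k+e_k-e_{k-1},\\
 (q_k-q_{k-1})/\rho&=\grad c(x_k)^\top p_k+d_k+\delta_k-\delta_{k-1}
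 -(n_k-n_{k-1})/\rho .
\end{align*}
The first identity implies \eqref{eq:C}. Now take inner products with $p_k$ and
$q_k$, respectively, and add. The Jacobian terms cancel. We have
$|\ip{h_k}{p_k}|\le\ell P_k/2$ and
$|\ip{d_k+\delta_k-\delta_{k-1}}{q_k}|\le2\ell P_k$, and therefore
\[
 \tfrac12(W_k-W_{k-1}+D_k)\le\tfrac52\ell P_k-\rho^{-1}\ip{n_k}{q_k}
 +\ip{e_k-e_{k-1}}{p_k}.
\]
The last term equals
$\ip{e_k}{p_k}-\ip{e_{k-1}}{p_{k-1}}-\ip{e_{k-1}}{p_k-p_{k-1}}$. Since
$|\ip{e_{k-1}}{p_k-p_{k-1}}|\le\norm{e_{k-1}}^2/\beta+D_k/4$, inequality
\eqref{eq:B} follows.
\end{proof}

\subsection{Lyapunov descent and trajectory localization}

It is convenient to rescale. Replace $x$, $f$, $c$, $\lambda$, and $\rho$ by
$\beta x/G$, $\beta f/G^2$, $\beta c/(\sigma G)$, $\sigma\lambda/G$, and
$\rho\sigma^2/\beta$. The algorithm and the assumptions keep their form, and in
the new units
\begin{equation}
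 \beta=G=\sigma=1,\qquad \mu=\min\{1,\rho\},\qquad
 L_f+L_c+1/r\le\eta\mu .
 \label{eq:units}
\end{equation}
For $B\ge1$, let $H_k(B)$ be the following statement in these units:
\begin{quote}
$x_0,\ldots,x_k\in\cS$, and for every $j<k$ we have $W_j\le B$ and
$\supp y_j\cup\supp y_{j+1}\subset\cA(x_j)$.
\end{quote}
In this subsection, constants in $\cO(\cdot)$ depend only on $B$, and $\eta$ is
taken small in terms of $B$. Since $r\ge1/(\eta\mu)$, each quantity of size
$\cO(1/\mu)$ that occurs below is then at most $r/2$.

\begin{lemma}
\label{lem:onestep}
Let Assumptions~\ref{ass:smooth}--\ref{ass:param} and \eqref{eq:units} hold.
For each $B\ge1$ there are $B'$ and $\eta_B>0$, depending only on $B$, such that
$\eta\le\eta_B$ and $H_k(B)$ imply $W_k\le B'$ and
$\supp y_k\cup\supp y_{k+1}\subset\cA(x_k)$. Moreover, for all $j\le k$, we have
$[x_j,x_{j+1}]\subset\cU$, $\norm{e_j}^2=\cO(\eta)$, and
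\begin{equation}
 \cF(x_{j+1},y_{j+1})\le\sqrt{W_j/\mu}+\norm{\delta_j},\qquad
 \norm{\delta_j}=\cO(\eta),\qquad
 \norm{y_{j+1}}\le2+\sqrt{W_j}.
 \label{eq:stepbounds}
\end{equation}
\end{lemma}

\begin{proof}
First let $j<k$. Then $\norm{p_j}\le\sqrt B\le r$, so the segments lie in $\cU$
and Lemma~\ref{lem:fit} applies. Since $D_j\le4B$, we have
$\norm{e_j}^2=\cO(\eta)$. The first two bounds in \eqref{eq:stepbounds} follow
from \eqref{eq:dual}. The third follows from
$\norm{y_{j+1}}\le\norm{\grad c(x_j)y_{j+1}}\le1+\norm{p_j}+\norm{e_j}$. Also
\begin{equation}
 \norm{\grad_x\cL(x_{j+1},y_{j+1})}
 \le\bigl(1+L_f+L_c\norm{y_{j+1}}\bigr)\norm{p_j}+\norm{e_j}.
 \label{eq:stat}
\end{equation}
Put $g:=\grad_x\cL(x_k,y_k)$. The preceding bounds, or \eqref{eq:init} if $k=0$,
give
\[
 \norm g=\cO(1),\qquad \cF(x_k,y_k)=\cO(\mu^{-1/2}),\qquad
 \norm{\lambda_k-y_k}/\rho=\cO(\eta).
\]
In particular, $\supp y_k\subset\cA(x_k)$ by \eqref{eq:Ffacts}.

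For a gradient step, $\rho\le\rho M^2\le1$, so $\mu=\rho$. Since
$y_k=\Pi(y_k+z)$ for all $z\in N_\cK(y_k)$, we have
$\norm{\hat y_k-y_k}\le\rho\cF(x_k,y_k)=\cO(\sqrt\rho)$. Thus
$\norm{p_k}\le\norm g+M\norm{\hat y_k-y_k}=\cO(1)$. The segment
$[x_k,x_{k+1}]$ therefore lies in $\cU$, and
$\norm{q_k}\le\norm{\hat y_k-y_k}+\rho M\norm{p_k}=\cO(\sqrt\rho)$. Hence
$W_k=\cO(1)$.

For a model step, put $J:=\grad c(x_k)^\top$ and
$z:=c(x_k)+(\lambda_k-y_k)/\rho$. Then $y_{k+1}=\Pi(y_k+\rho(z+Jp_k))$, so
$\norm{q_k}^2/\rho\le\ip{z+Jp_k}{q_k}$. We also have $J^\top q_k=e_k-p_k-g$ and
$\norm{e_k}\le\norm{p_k}/2$. It follows that
\begin{equation}
 W_k/2\le\ip z{q_k}+\norm g\sqrt{W_k}.
 \label{eq:crude}
\end{equation}
Choose $w$ with $z-w\in N_\cK(y_k)$ and $\norm w=\cO(\mu^{-1/2})$. If
$\rho\le1$, then $\ip z{q_k}\le\norm w\norm{q_k}=\cO(\sqrt{W_k})$. If $\rho>1$,
then $\mu=1$, and Assumption~\ref{ass:licq}(i) provides $\hat p$ with
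$\norm{\hat p}\le\norm w\le r$ and $(J\hat p)_i=w_i$ for $i\in\cA(x_k)$. For
$i\notin\cA(x_k)$, we have $y_{k,i}=0$ and
\[
 (z-J\hat p)_i\le c_i(x_k)+r+r\norm{\grad c_i(x_k)}<0 .
\]
Thus $z-J\hat p\in N_\cK(y_k)$, and
$\ip z{q_k}\le\ip{\hat p}{J^\top q_k}=\cO(1+\sqrt{W_k})$. In both cases,
\eqref{eq:crude} gives $W_k=\cO(1)$.

For either step type, we now know that $\norm{p_k}\le r$. The segment lies in
$\cU$, and the bounds on $e_j$, $\cF$, and $\delta_j$ extend to $j=k$. If
$i\in\cI$ and $y_{k+1,i}>0$, then
\[
 c_i(x_k)\ge-\cF(x_{k+1},y_{k+1})-\norm{d_k}-\norm{\grad c_i(x_k)}\norm{p_k}
 \ge-r\bigl(1+\norm{\grad c_i(x_k)}\bigr).
\]
So $\supp y_{k+1}\subset\cA(x_k)$, and the bound on $\norm{y_{k+1}}$ follows as
before.
\end{proof}

The lemma allows $B'>B$, so it does not close the induction. To do so, we use
the part of the Lyapunov function that remains after $f$ is subtracted. This
part cannot increase while $W_k$ is large.

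\begin{theorem}
\label{thm:localization}
There are absolute constants $\eta>0$ and $C$ such that, under
Assumptions~\ref{ass:smooth}--\ref{ass:param}, Algorithm~\ref{alg:lalm}
satisfies $x_k\in\cS$ and $[x_k,x_{k+1}]\subset\cU$ for all $k$. In the original
units,
\[
 \norm{y_k}\le\frac{CG}\sigma,\qquad W_k\le\frac{CG^2}\beta,\qquad
 \sum_{k\ge0}\Bigl(W_k+\frac\beta\mu D_k\Bigr)
 \le C\Bigl(\Delta_f+\frac{G^2}\mu\Bigr).
\]
\end{theorem}

\begin{proof}
We work in the units \eqref{eq:units}. Since $H_0(1)$ holds,
Lemma~\ref{lem:onestep} gives $W_0\le B_0$ for an absolute constant $B_0$, which
we may take to be at least $36$. Set $B:=5B_0$. We prove $H_k(B)$ by induction.
All restrictions on $\eta$ below depend only on $B$, so $\eta$ is absolute.

Assume $H_k(B)$. We have $\norm{y_0}\le\norm{\grad c(x_0)y_0}\le2$. By
Lemma~\ref{lem:onestep}, Lemma~\ref{lem:basic} applies at all indices
$1\le j\le k$, with $\Lambda=\cO(1)$ and $\ell=\cO(\eta\mu)$. Put
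\[
 Z_j:=W_j+D_j/\mu,\qquad Z_{-1}:=0,\qquad \Sigma_j:=Z_j+Z_{j-1}+Z_{j-2}.
\]
Then $P_j\le\Sigma_j$, and \eqref{eq:error} gives $\norm{e_j}^2\le\eta\mu Z_j$.
Because $q_j$ is supported on $\cA(x_j)$, inequality \eqref{eq:C} yields
$\norm{q_j}^2/\rho\le4D_j/\mu+\cO(\eta)\Sigma_j$. Insert this in \eqref{eq:A}
and add $20/\mu$ times \eqref{eq:B}. The coefficient of $D_j$ is at most
$-3/(2\mu)$. Hence, for small $\eta$,
\[
 \cL_{j+1}-\cL_j+\frac{20}\mu(\widehat W_j-\widehat W_{j-1})
 \le-\frac{Z_j}2+\cO(\eta)\Sigma_j\le-\frac{Z_j}2+\frac{\Sigma_j}{24}.
\]
For $0\le j\le k$, define
\[
 V_j:=\ip{y_{j+1}}{c(x_{j+1})}+\frac{20}\mu\widehat W_j
 +\frac{Z_j}4+\frac{Z_{j-1}}{24},\qquad \Phi_j:=f(x_{j+1})+V_j .
\]
The last inequality implies the Lyapunov descent estimate
\begin{equation}
 \Phi_j-\Phi_{j-1}\le-\tfrac16(Z_j+Z_{j-1}),\qquad1\le j\le k.
 \label{eq:lyap}
\end{equation}

Next we compare $V_j$ with $W_j$. By \eqref{eq:Ffacts} and
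\eqref{eq:stepbounds},
\[
 \mu|\ip{y_{j+1}}{c(x_{j+1})}|\le(2+\sqrt{W_j})(1+\sqrt{W_j})\le2W_j+5 .
\]
Also $20|\widehat W_j-W_j|\le10W_j+40\norm{e_j}^2\le10W_j+\mu Z_j/4$, because
$\eta\le1/160$. Therefore
\begin{equation}
 8W_j-5\le\mu V_j\le5+32W_j+\tfrac\mu2(Z_j+Z_{j-1}).
 \label{eq:sandwich}
\end{equation}
The numbers in \eqref{eq:sandwich} do not depend on $B$. Since $D_0=W_0$, we get
$\mu V_0\le5+33B_0$. For $j\ge1$, we have
$f(x_j)-f(x_{j+1})\le\norm{p_j}\le3+Z_j/12$, and \eqref{eq:lyap} gives
\[
 V_j-V_{j-1}\le3-\tfrac1{12}(Z_j+Z_{j-1}).
\]
Thus either $V_j\le V_{j-1}$, or $Z_j+Z_{j-1}\le36$. In the second case,
\eqref{eq:sandwich} gives $\mu V_j\le5+33\cdot36\le5+33B_0$. Hence
$\mu V_j\le5+33B_0$ for all $j\le k$, and $W_k\le(10+33B_0)/8\le B$.

By \eqref{eq:lyap} and \eqref{eq:sandwich},
\[
 f(x_{k+1})\le\Phi_0+5/\mu\le f(x_0)+\cO(1/\mu)\le f(x_0)+r .
\]
By \eqref{eq:stepbounds}, $\norm{v(x_{k+1})}\le r$. So $x_{k+1}\in\cS$, and
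$H_{k+1}(B)$ holds. Finally, $\Phi_k\ge\underline f-5/\mu$ for all $k$, so
summing \eqref{eq:lyap} gives $\sum_kZ_k\le6\Delta_f+\cO(1/\mu)$. Undoing the
scaling gives the stated bounds.
\end{proof}

\subsection{Complexity}

From now on, $\eta$ is the constant of Theorem~\ref{thm:localization}.

\begin{theorem}
\label{thm:det}
Under Assumptions~\ref{ass:smooth}--\ref{ass:param},
Algorithm~\ref{alg:lalm} with either step type satisfies
\begin{equation}
 \sum_{k\ge1}\Bigl(\frac1\beta\norm{\grad_x\cL(x_k,y_k)}^2
 +\frac\mu{\sigma^2}\cF(x_k,y_k)^2\Bigr)
 \le C\Bigl(\Delta_f+\frac{G^2}\mu\Bigr),
 \label{eq:rate}
\end{equation}
where $C$ is an absolute constant. Moreover,
$\sum_k\cR(x_k,\lambda_k)^2<\infty$. Hence each of the sequences $(x_k,y_k)$ and
$(x_k,\lambda_k)$ reaches an $\eps$-KKT pair within $\cO(\eps^{-2})$ iterations.
\end{theorem}

\begin{proof}
In the units \eqref{eq:units}, inequality \eqref{eq:stat} gives
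$\norm{\grad_x\cL(x_{k+1},y_{k+1})}^2=\cO(Z_k)$. With $W_{-1}:=0$, we have
$\norm{\delta_k}\le W_k+W_{k-1}\le2B$, so \eqref{eq:stepbounds} gives
$\mu\cF(x_{k+1},y_{k+1})^2=\cO(W_k+W_{k-1})$. Summing and undoing the scaling
proves \eqref{eq:rate}. For the second claim, \eqref{eq:error} gives
\begin{align*}
 \norm{\grad_x\cL(x_{k+1},\lambda_{k+1})}
 &\le\norm{\grad_x\cL(x_{k+1},y_{k+1})}+\rho M\norm{d_k},\\
 \cF(x_{k+1},\lambda_{k+1})&\le\norm{\lambda_{k+1}-\lambda_k}/\rho
 \le\norm{q_k}/\rho+\norm{d_k}+\norm{d_{k-1}},
\end{align*}
and the right-hand sides are square-summable.
\end{proof}

\begin{corollary}
\label{cor:counts}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:licq} hold, take
$\rho=L/(\eta\sigma^2)$, and suppose that \eqref{eq:init} holds. A pair with
$\norm{\grad_x\cL(x_k,y_k)}\le\eps$ and $\cF(x_k,y_k)\le\sigma\eps/L$ is found
within $\lceil N\rceil$ iterations, where the following bounds hold with absolute
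constants.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.1em]
\item For model steps with $\beta=L/\eta$, we have
$N=\cO((L\Delta_f+G^2)\eps^{-2})$. Each step can be computed with $\cO(\kappa)$
products with $\grad c(x_k)$ and $\grad c(x_k)^\top$.
\item For gradient steps with $\beta=\rho M^2/\eta$, we have
$N=\cO(\kappa^2(L\Delta_f+G^2)\eps^{-2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
The iteration counts follow from \eqref{eq:rate}. For the cost of a model step,
we use the following known fact~\cite{KF,NGGD}. Let a convex function $\phi$
have an $H$-Lipschitz gradient and a minimizer $p^\star$. Then $t$ accelerated
gradient steps from $0$, followed by $t$ steps of the method OGM-G, produce $p$
with $\norm{\grad\phi(p)}=\cO(H\norm{p^\star}/t^2)$. For $\phi=m_k$, we have
$H=\beta(1+\kappa^2)$, so $t=\cO(\kappa)$ gives
$\norm{\grad m_k(p)}\le\sqrt\eta\,\beta\norm{p^\star}/2$. Strong convexity then
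gives $\norm{p-p^\star}\le\norm{p^\star}/2$. Hence
$\norm{\grad m_k(p)}\le\sqrt\eta\,\beta\norm p$, which is the test in (M).
\end{proof}

The product count in (i) has the same form $\kappa L\Delta_f\eps^{-2}$ as the
lower bound in~\cite{LLX}, which concerns affinely constrained composite
problems. We do not prove a lower bound on products for the present class.

\begin{corollary}
\label{cor:compact}
Let $\grad f$ and $\grad c$ be locally Lipschitz, let $x_0$ be feasible, and let
$\lambda_0=0$. Suppose that $X_0:=\{x\text{ feasible}:f(x)\le f(x_0)\}$ is
compact and that LICQ holds at each of its points. Then the conclusions of
Theorem~\ref{thm:det} hold for model steps whenever $\beta$ and $\rho$ are large
enough, and for gradient steps whenever $\rho$ and $\beta/\rho$ are large enough.
\end{corollary}

\begin{proof}
By compactness, there are a bounded open set $\cU\supset X_0$ and
$\sigma,\delta>0$ such that $\norm{\grad c(x)u}\ge\sigma\norm u$ for $x\in\cU$
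and $u$ supported on $\cE\cup\{i:c_i(x)\ge-\delta\}$.
Assumption~\ref{ass:smooth} holds on $\cU$, and Assumption~\ref{ass:licq}(i)
holds for small $r$. As $r\downarrow0$, the compact sets
$\{x\in\overline\cU:f(x)\le f(x_0)+Gr,\ \norm{v(x)}\le\sigma r\}$ decrease to
$X_0$. Hence Assumption~\ref{ass:licq}(ii) also holds for small $r$.
\end{proof}

\section{Safeguarded method under a PL condition}
\label{sec:safe}

We now drop both LICQ and the initialization condition \eqref{eq:init}. The only
change to \eqref{eq:explicit} is that $\Pi$ is replaced by the projection
$\Pi_Y$ onto $Y:=\{\lambda\in\cK:\norm\lambda\le\Lambda\}$. This projection
applies $\Pi$ and then scales the result into the ball. We allow errors in the
objective gradient, so that the stochastic case is covered by the same proof.

\begin{assumption}
\label{ass:pl}
There are $\sigma\in(0,M]$, $r>0$, and $\bar v>0$ such that $x_0$ belongs to
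$\cT:=\{x\in\R^n:\norm{v(x)}\le\bar v\}$. For every $x\in\cT$, the closed
$r$-ball around $x$ lies in $\cU$, and
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.1em]
\item $\norm{\grad c(x)v(x)}\ge\sigma\norm{v(x)}$;
\item $\norm{\grad c(x)c_T(x)}\ge\sigma\norm{c_T(x)}$ for each index set
$T\supset\cE$ with $\norm{c_T(x)}\le\sigma r$.
\end{enumerate}
\end{assumption}

If $\cI=\emptyset$, both conditions reduce to
$\norm{\grad c(x)c(x)}\ge\sigma\norm{c(x)}$. This is the regularity condition
of~\cite{Sahin,LiEtAl,AW}, specialized to problems without a set constraint.
Every feasible affine system satisfies (i) and (ii) for small $\sigma$ and $r$.
Indeed, (i) follows from Hoffman's error bound~\cite{Hoffman}, and (ii) holds
because an inconsistent subsystem has residual bounded away from zero.

Conditions (i) and (ii) also hold near a feasible point $\bar x$ if $\grad c_T$
has locally constant rank for each set $T\supset\cE$ of constraints active at
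$\bar x$. In that case $c_T=\varphi(z)$ near $\bar x$, where $z$ is a subvector
of $c_T$ with independent gradients, $\varphi\in C^1$, and $\varphi(0)=0$. Since
$\norm{\varphi'(0)z}\ge\norm z$, we have
$\norm{\varphi'(z)^\top\varphi(z)}\ge\norm z/2$ for small $z$, which gives the
required inequality. Sets $T$ that contain an inactive constraint are excluded
by taking $r$ small.

\begin{algorithm}[H]
\caption{Safeguarded gradient ALM}
\label{alg:safe}
\begin{algorithmic}[1]
\Require $x_0$, $\lambda_0\in Y$, and $\beta,\rho,\Lambda>0$.
\For{$k=0,1,2,\ldots$}
\State Obtain $g_k=\grad f(x_k)+\zeta_k$ with $\norm{g_k}\le G$.
\State Set $\hat y_k=\Pi_Y(\lambda_k+\rho c(x_k))$ and
 $x_{k+1}=x_k-\beta^{-1}(g_k+\grad c(x_k)\hat y_k)$.
\State Set $\lambda_{k+1}=\Pi_Y(\lambda_k+\rho c(x_{k+1}))$.
\EndFor
\end{algorithmic}
\end{algorithm}

We use the notation of Section~\ref{sec:deterministic}, in the original units,
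with $y_k=\lambda_k$ and $\delta_k=0$. Then \eqref{eq:dual} holds for this $Y$.
Fix $\Lambda\ge40\kappa G/\sigma$, and put $\tau:=\rho/\beta$ and
$H:=M^2+L_c\bar v$. When $\rho$ is large and $\tau$ is small, we have
\begin{equation}
 \beta\ge\max\Bigl\{H\rho,\ \rho M^2+L_c\Lambda,\ \frac{2M\Lambda}r\Bigr\},
 \qquad
 \rho\ge10\kappa\Lambda\max\Bigl\{\frac1{\bar v},\ \frac2{\sigma r},\
 \frac{L_c\Lambda}{\sigma G}\Bigr\}.
 \label{eq:safeparam}
\end{equation}

\begin{lemma}
\label{lem:feas}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:pl} and \eqref{eq:safeparam} hold.
Then $x_k\in\cT$ and $\norm{p_k}\le r$ for all $k$, and
$\rho\norm{v(x_k)}\le10\kappa\Lambda$ for all
$k\ge k_0:=\lceil4\beta\bar v/(\sigma^2\Lambda)\rceil$.
\end{lemma}

\begin{proof}
Suppose that $x_k\in\cT$, and write $v=v(x_k)$ and $v_+=v(x_{k+1})$. We have
$\norm{p_k}\le(G+M\Lambda)/\beta\le2M\Lambda/\beta\le r$. If
$\rho\norm v\le8\kappa\Lambda$, then
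$\norm{v_+}\le\norm v+2M^2\Lambda/\beta\le10\kappa\Lambda/\rho$.

Otherwise, $\Pi(\lambda_k+\rho c(x_k))$ is within distance $\Lambda$ of $\rho v$
and has norm greater than $\Lambda$. Hence
\[
 \Bigl\|\hat y_k-\Lambda\frac v{\norm v}\Bigr\|
 \le\frac{2\Lambda^2}{\rho\norm v}\le\frac\Lambda{4\kappa}.
\]
Let $a:=\grad c(x_k)v/\norm v$, so that $\norm a\ge\sigma$. Then
$\norm{\beta p_k+\Lambda a}\le G+\sigma\Lambda/4\le\Lambda\norm a/2$. Since
$\frac12\norm{\Pi(\cdot)}^2$ has the $1$-Lipschitz gradient $\Pi$, we obtain
\begin{align*}
 \norm{v_+}^2&\le\norm v^2+2\norm v\ip a{p_k}+H\norm{p_k}^2\\
 &\le\norm v^2-\frac{\Lambda\norm a^2}\beta
 \Bigl(\norm v-\frac{4H\Lambda}\beta\Bigr)
 \le\norm v^2-\frac{\sigma^2\Lambda}{2\beta}\norm v .
\end{align*}
Thus $\norm{v_+}\le\norm v-\sigma^2\Lambda/(4\beta)$. By induction,
$\norm{v(x_k)}\le\max\{10\kappa\Lambda/\rho,\ \bar v-k\sigma^2\Lambda/(4\beta)\}$,
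and this is at most $\bar v$.
\end{proof}

In Section~\ref{sec:deterministic}, LICQ controlled $q_k$ through
$\grad c(x_k)q_k$. The PL condition does this only when $q_k$ is close to a
multiple of some $c_T(x_{k+1})$. The next lemma handles the two ways in which
this can fail: an inequality leaves the support of the multiplier, or the
safeguard is active.

\begin{lemma}
\label{lem:increment}
Under the hypotheses of Lemma~\ref{lem:feas}, for all $k\ge k_0$,
\begin{gather}
 \frac{\norm{q_k}^2}\rho\le\frac\beta8\norm{p_k}^2
 +\frac8{\rho\sigma^2}\norm{\grad c(x_{k+1})q_k}^2+32\kappa^2D_{k+1}
 +\frac{24\kappa\Lambda}{G\sqrt\tau}\,\frac{\ip{n_k}{q_k}}\rho,
 \label{eq:increment}\\
 \rho\cF(x_{k+1},\lambda_{k+1})\le2\norm{q_k}
 +10\kappa\Lambda\beta\norm{p_k}/G .
 \label{eq:safeF}
\end{gather}
\end{lemma}

\begin{proof}
Write $x=x_{k+1}$, $\lambda=\lambda_{k+1}$, and $q=q_k$. There is $t\ge0$ with
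$\Pi(\lambda_k+\rho c(x))=(1+t)\lambda$, and we may take $t=0$ unless
$\norm\lambda=\Lambda$. Put $s:=t\Lambda$. Then $s\le\rho\norm{v(x)}$, and
\begin{equation}
 \rho c(x)=q+t\lambda+n',\quad n'\in N_\cK(\lambda),\qquad
 \rho\cF(x,\lambda)\le\norm q+s .
 \label{eq:decomp}
\end{equation}
These facts hold for every $k$. For $k\ge k_0$, they give $s\le10\kappa\Lambda$
and $\cF(x,\lambda)\le12\kappa\Lambda/\rho\le\sigma r$.

Let $T:=\cE\cup\supp\lambda$, so that $\rho c_T(x)=q_T+t\lambda$. For
$i\notin T$, we have $q_{k,i}\le0\le q_{k+1,i}$. Hence
$\norm{q-q_T}\le\norm{q_{k+1}-q_k}$. Assumption~\ref{ass:pl}(ii) applies to $T$
and gives
\begin{equation}
 \sigma\norm q\le\norm{\grad c(x)q}+2M\bigl(s+\norm{q_{k+1}-q_k}\bigr).
 \label{eq:plq}
\end{equation}

We next prove that
\begin{equation}
 \beta\norm{p_k}\le G\quad\Longrightarrow\quad4\kappa s\le\norm q .
 \label{eq:dichotomy}
\end{equation}
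We may assume $s>0$. Then $\norm\lambda=\Lambda\ge\norm{\lambda_k}$, so
$\ip\lambda q\ge\norm q^2/2$. By \eqref{eq:decomp},
$\Lambda s\le\rho\ip\lambda{c(x)}$. Let $\bar x$ minimize
$\norm{v(\cdot)}+\frac\sigma2\norm{\cdot-x}$ over $\R^n$. Then $\bar x\in\cT$ and
\[
 \norm{x-\bar x}\le\frac2\sigma\norm{v(x)}
 \le\frac2{\rho\sigma}\min\{\norm q+s,\ 10\kappa\Lambda\}.
\]
The point $\bar x$ is feasible. Otherwise the gradient of $\norm{v(\cdot)}$ at
$\bar x$ would have norm at least $\sigma$, which contradicts minimality. By
\eqref{eq:safeparam}, we have $\norm{x-\bar x}\le r$,
$L_c\Lambda\norm{x-\bar x}/2\le G$, and
\[
 \norm{\grad c(x)\lambda}\le\norm{\grad c(x_k)\hat y_k}
 +(\rho M^2+L_c\Lambda)\norm{p_k}\le G+2\beta\norm{p_k}\le3G .
\]
Since $\ip\lambda{c(\bar x)}\le0$, Taylor's formula now gives
\[
 \Lambda s\le\rho\ip\lambda{c(x)-c(\bar x)}\le4G\rho\norm{x-\bar x}
 \le\frac{8G}\sigma(\norm q+s)\le\frac\Lambda{5\kappa}(\norm q+s).
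\]
This proves \eqref{eq:dichotomy}. Together with \eqref{eq:decomp} and
$s\le10\kappa\Lambda$, it also proves \eqref{eq:safeF}.

All four terms on the right of \eqref{eq:increment} are nonnegative. If
$4\kappa s\le\norm q$, then \eqref{eq:plq} bounds $\norm q^2/\rho$ by the second
and third terms. Suppose instead that $4\kappa s>\norm q$, so that
$\beta\norm{p_k}>G$. If $\norm q^2\le\tau G^2/8$, the first term suffices. If
$\norm q^2>\tau G^2/8$, then
$t>\norm q/(4\kappa\Lambda)\ge G\sqrt\tau/(12\kappa\Lambda)$. Since
$\ip{n_k}q=\ip{t\lambda+n'}q\ge t\norm q^2/2$, the fourth term suffices.
\end{proof}

\begin{theorem}
\label{thm:safe}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:pl} hold, and fix
$\Lambda\ge40\kappa G/\sigma$. There are $\rho_0,\tau_0>0$, depending only on
$G,M,L_f,L_c,\sigma,r,\bar v,\Lambda$, with the following property. For all
$\rho\ge\rho_0$, $\beta\ge\rho/\tau_0$, and $\lambda_0\in Y$,
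Algorithm~\ref{alg:safe} stays in $\cT$, and for every $K\ge1$,
\begin{equation}
 \sum_{k=0}^{K-1}\bigl(\norm{p_k}^2+\cR(x_{k+1},\lambda_{k+1})^2\bigr)
 \le C_{\mathrm{sg}}\Bigl(1+\sum_{k=0}^{K-1}\norm{\zeta_k}^2\Bigr).
 \label{eq:saferate}
\end{equation}
Here $C_{\mathrm{sg}}$ depends only on the constants above and on
$\Delta_f,\beta,\rho$. In particular, with exact gradients the method finds an
$\eps$-KKT pair in $\cO(\eps^{-2})$ iterations.
\end{theorem}

\begin{proof}
In this proof, constants in $\cO(\cdot)$ do not depend on $\beta$, $\rho$, or
$k$. Take $\rho_0\ge1$ and $\tau_0\le1$ such that \eqref{eq:safeparam} holds. By
Lemma~\ref{lem:feas}, Lemma~\ref{lem:basic} applies for all $k\ge1$. Since
$e_k=\grad c(x_k)(\lambda_{k+1}-\hat y_k)-\zeta_k$, we have
\begin{equation}
 \norm{e_k}\le\rho M^2\norm{p_k}+\norm{\zeta_k}.
 \label{eq:safee}
\end{equation}
Also $\norm{\grad c(x_{k+1})q_k}\le\norm{\grad c(x_k)q_k}+2\ell\norm{p_k}$, so
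\eqref{eq:C} gives
\[
 \norm{\grad c(x_{k+1})q_k}^2
 \le8\bigl(\beta D_k+2\ell^2P_k+\norm{e_k}^2+\norm{e_{k-1}}^2\bigr).
\]
Let $k\ge k_0$. Insert this bound and \eqref{eq:increment} in \eqref{eq:A}, and
add $\omega:=260/(\tau\sigma^2)$ times \eqref{eq:B}. The result is
\begin{align*}
 \cL_{k+1}-\cL_k+\omega(\widehat W_k-\widehat W_{k-1})
 \le{}&-\frac{W_k}4+\Bigl(\frac12-\frac2{\tau\sigma^2}\Bigr)D_k
 +64\kappa^2D_{k+1}\\
 &+\Bigl(\frac{48\kappa\Lambda}{G\sqrt\tau}-2\omega\Bigr)
 \frac{\ip{n_k}{q_k}}\rho\\
 &+\cO(1/\rho)\bigl(\beta P_k+\norm{e_k}^2+\norm{e_{k-1}}^2\bigr).
\end{align*}
For small $\tau_0$, the coefficient of $D_k$ is at most $-64\kappa^2$, and the
second line is nonpositive. By \eqref{eq:safee}, the third line is at most
$\cO(\tau+1/\rho)\beta P_k+\cO(1)(\norm{\zeta_k}^2+\norm{\zeta_{k-1}}^2)$.
Choose $\tau_0$ and $\rho_0$ so that this coefficient of $\beta P_k$ is at most
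$1/24$. Then $\Psi_k:=\cL_{k+1}+\omega\widehat W_k-64\kappa^2D_{k+1}$ satisfies
\[
 \Psi_k-\Psi_{k-1}\le-\frac{W_k}4+\frac{W_k+W_{k-1}+W_{k-2}}{24}
 +\cO(1)\bigl(\norm{\zeta_k}^2+\norm{\zeta_{k-1}}^2\bigr),
\]
where $W_{-1}:=0$.

We have $\norm{p_k}\le r$, $\norm{q_k}\le2\Lambda$, and $\norm{\zeta_k}\le2G$.
By \eqref{eq:decomp}, $\cF(x_{k+1},\lambda_{k+1})\le2\Lambda/\rho+\bar v$ for
all $k$. Thus $W_k$, $\widehat W_k$, $D_k$, $\cR(x_{k+1},\lambda_{k+1})$, and
$\cL_{k+1}-f(x_{k+1})$ are bounded in absolute value, uniformly in $k$. Moreover,
$f(x_k)\ge\underline f$ and $f(x_{k_0})\le f(x_0)+k_0Gr$. Summing from $k_0$ to
$K-1$ therefore bounds $\sum_{k<K}W_k$ by a constant multiple of
$1+\sum_{k<K}\norm{\zeta_k}^2$. Finally,
$\norm{\grad_x\cL(x_{k+1},\lambda_{k+1})}\le(\beta+\ell)\norm{p_k}+\norm{e_k}$.
Combining this with \eqref{eq:safeF} and \eqref{eq:safee} proves
\eqref{eq:saferate}.
\end{proof}

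Suppose that the gradients are exact and that Assumption~\ref{ass:licq}(i) also
holds. Then $\cR(x_k,\lambda_k)\to0$ implies
$\limsup\norm{\lambda_k}\le G/\sigma<\Lambda$, and
$\hat y_k-\lambda_{k+1}\to0$. So the safeguard acts only finitely often, after
which the iteration is exactly \eqref{eq:explicit}.

Now let $f(x)=\E[F(x;\xi)]$. Assume that $\grad F(x;\xi)$ is an unbiased
estimate of $\grad f(x)$ with variance at most $\sigma_f^2$, and that
$\E\norm{\grad F(x;\xi)-\grad F(x';\xi)}^2\le L_s^2\norm{x-x'}^2$ on $\cU$. We
use the SPIDER estimator~\cite{SPIDER} in the projected form of~\cite{LDWW}. Fix
$K$, and set $Q=\lceil\sqrt K\rceil$ and
$b=\max\{1,\lceil2C_{\mathrm{sg}}L_s^2Q\rceil\}$. If $Q$ divides $k$, let
$\tilde g_k$ be the mean of $K$ fresh stochastic gradients at $x_k$. Otherwise,
let $\tilde g_k$ be $\tilde g_{k-1}$ plus the mean of $b$ fresh samples of
$\grad F(x_k;\xi)-\grad F(x_{k-1};\xi)$. Let $g_k$ be the projection of
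$\tilde g_k$ onto the ball of radius $G$.

\begin{corollary}
\label{cor:stoch}
In this setting, under the hypotheses of Theorem~\ref{thm:safe}, an independent
uniform index $\hat k\in\{1,\ldots,K\}$ satisfies
$\E[\cR(x_{\hat k},\lambda_{\hat k})^2]\le C_{\mathrm{sg}}(1+\sigma_f^2)/K$.
Hence a mean-square residual of $\eps^2$ costs $\cO(\eps^{-3})$ stochastic
gradients and $\cO(\eps^{-2})$ constraint evaluations and Jacobian--vector
products.
\end{corollary}

\begin{proof}
Every sample path stays in $\cT$. Within each block of $Q$ iterations,
$\tilde g_k-\grad f(x_k)$ is a martingale. Its initial second moment is at most
$\sigma_f^2/K$, and its increments have conditional second moments at most
$L_s^2\norm{p_{k-1}}^2/b$. The projection does not increase the error, because
$\norm{\grad f(x_k)}\le G$. As in \cite[Lemma~3.3]{LDWW}, it follows that
\[
 \sum_{k<K}\E\norm{\zeta_k}^2\le\sigma_f^2
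 +\frac{QL_s^2}b\sum_{k<K}\E\norm{p_k}^2 .
\]
Take expectations in \eqref{eq:saferate} and absorb the last sum into the left
side. The number of stochastic gradients is at most
$\lceil K/Q\rceil K+2Kb=\cO(K^{3/2})$.
\end{proof}

\section{Lower bounds and counterexamples}
\label{sec:sharp}

The strongest conceivable version of Theorem~\ref{thm:det} would allow an
arbitrary start and would assume only MFCQ. We show that each of these
extensions is false. We first check that the quantitative bounds cannot be
improved.

\subsection{Oracle complexity and the penalty threshold}

We use \cite[Theorem~1]{CDHS}: there is an absolute constant $c_0>0$ such that,
for all $L_h,\Delta,\eps>0$ and every deterministic first-order method, some
function $h$ with $L_h$-Lipschitz gradient and $h(0)-\inf h\le\Delta$ forces at
least $c_0L_h\Delta\eps^{-2}$ queries before a point with
$\norm{\grad h}\le\eps$ is found. This accounts for the term $L_f$ in $L$. The
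term $L_cG/\sigma$ is unavoidable as well.

\begin{proposition}
\label{prop:lower}
Let $G,\sigma,L_c>0$, $0<\eps\le G/2$, and $\Delta\ge G\sigma/L_c$. For every
deterministic method that queries $(f,\grad f,c,\grad c)$, there is a problem
with a linear objective, one equality constraint, and a feasible $x_0$ such that
the following holds. Assumptions~\ref{ass:smooth} and~\ref{ass:licq} are
satisfied with the given $G,\sigma,L_c$ and with $\Delta_f=4\Delta$, and the
method needs $\Omega((L\Delta_f+G^2)\eps^{-2})$ queries to find $x$ with
$\min_\lambda\norm{\grad_x\cL(x,\lambda)}\le\eps$.
\end{proposition}

\begin{proof}
Put $L_h:=L_cG/\sigma$. Let $h$ have an $L_h$-Lipschitz gradient, with $h(0)=0$
and $h\ge-\Delta$. For $x=(u,t)$, define
\[
 f(x):=Gt,\qquad c(x):=\sigma\bigl(t-h(u)/G\bigr),\qquad x_0:=0,\qquad
 r:=\Delta/G .
\]
Then $\norm{\grad c}\ge\sigma$, and $\grad c$ is $L_c$-Lipschitz. Let $\cU$ be
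the open $2r$-neighborhood of $\{f\le Gr,\ |c|\le\sigma r\}$. On the latter set,
$f\ge-2\Delta$ and $h\le2\Delta$, and hence
$\norm{\grad h}^2\le2L_h(h-\inf h)\le6L_h\Delta$. So the assumptions hold with
$\underline f=-4\Delta$, $L_f=0$, and a bound $M$ that does not depend on $h$.
Since $G^2\le L_h\Delta$, we have $L\le2L_h$ and $L\Delta_f+G^2\le9L_h\Delta$.

If $\norm{\grad_x\cL(x,\lambda)}\le\eps$, the $t$-component gives
$\sigma|\lambda|\ge G/2$. The $u$-component then gives
$\norm{\grad h(u)}\le2\eps$. Each query to $(f,c)$ can be simulated by one query
to $h$, so the cited lower bound applies with accuracy $2\eps$.
\end{proof}

The condition $\rho\sigma^2\ge L/\eta$ is also sharp up to the value of $\eta$.
Given $\beta,\rho,\sigma>0$, take $f(x)=-\rho\sigma^2x^2/2$ and the equality
constraint $c(x)=\sigma x$, with $x_0=0$. The assumptions hold with
$\cU=(-3,3)$, $r=1$, and $L=4\rho\sigma^2$. The iteration is
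\[
 x_{k+1}=x_k-\sigma\lambda_k/\gamma,\qquad
 \lambda_{k+1}=\lambda_k+\rho\sigma x_{k+1},
\]
where $\gamma=\beta+\rho\sigma^2$ for exact model steps, and $\gamma=\beta$ for
gradient steps with $\beta\ge\rho\sigma^2$. This linear map has determinant $1$
and trace in $[1,2)$, so it is conjugate to a rotation. For every
$\lambda_0\ne0$, the residual therefore stays bounded away from zero.

\subsection{Distant starting points}

In the remaining examples we identify $\R^2$ with $\mathbb C$ and write
$\mathrm i$ for the imaginary unit.

\begin{proposition}
\label{prop:far}
Let $f=0$, and consider the two equality constraints
$c(x)=x\exp\bigl(3\mathrm i\log(1+|x|^2)\bigr)$ on $\R^2$.
Assumptions~\ref{ass:smooth} and~\ref{ass:licq} hold with $\cU=\R^2$,
$\sigma=1/7$, $M=7$, and any $G,r>0$. For all $\beta,\rho>0$, there is an initial
pair from which NR-LALM keeps $\norm{c(x_k)}$ equal to a positive constant. The
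same is true for gradient steps whenever $\rho\le\beta$.
\end{proposition}

\begin{proof}
Let $|x|=R>0$. In the frames $(x,\mathrm ix)$ and $(c(x),\mathrm ic(x))$, which
are orthogonal and of equal length, the Jacobian is
$J=\bigl(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\bigr)$ with
$b=6R^2/(1+R^2)$. Its singular values lie in $[1/7,7]$. The second derivatives of
$c$ are bounded, so the assumptions hold. Every $b\in(0,6)$ occurs for some $R$.

For $\theta\in(0,\pi)$, set $a:=1-\cos\theta$ and
\[
 x_k:=Re^{\mathrm ik\theta},\qquad
 \lambda_k:=\frac{\rho c(x_k)}{1-e^{-\mathrm i\theta}} .
\]
These sequences satisfy the multiplier update. In the frames at $x_k$, we have
$p_k=(-a,\sin\theta)$ and $\lambda_k/\rho=(1/2,-\sin\theta/(2a))$. The primal
equation is $p_k+\tau J^\top w=0$, where $\tau=\rho/\beta$ and
\[
 w=\Bigl(\frac32-\nu a,\ -\frac{\sin\theta}{2a}+\nu(\sin\theta-ab)\Bigr).
\]
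Here $\nu=1$ for NR-LALM and $\nu=0$ for gradient steps. Equivalently,
\begin{equation}
 \tau w_2=-\sin\theta,\qquad \tau w_1=a+b\sin\theta .
 \label{eq:twist}
\end{equation}
For $\nu=0$ and $\tau\le1$, a solution is $a=\tau/2$ and
$b=2a/\sin\theta\in(0,2)$.

For $\nu=1$, put $X:=\tau(3/2-a)$ and $b:=(X-a)/\sin\theta$. Then the second
equation holds. Since $\sin^2\theta=a(2-a)$, the first becomes
\[
 a(2-a)/\tau+5a/2-1-aX=0 .
\]
The left side equals $-1$ at $a=0$ and is positive at $a=3/2$, so there is a root
$a\in(0,3/2)$. Multiplication by $X$ shows that $X$ is the unique positive root
of
\[
 \pi(X):=aX^2+(1-5a/2)X-a(2-a)(3/2-a).
\]
We have $\pi(a)=a(a-2)<0$ and $\pi(4a)=a(15a^2-13a/2+1)>0$. Thus $a<X<4a$, and
$0<b<3\sqrt{a/(2-a)}<3\sqrt3<6$. In both cases \eqref{eq:twist} has a solution
with $R>0$, and $\norm{c(x_k)}=R$ for all $k$.
\end{proof}

\subsection{Failure under MFCQ}

The worst-case bounds of~\cite{LDHC} already show that fixed parameters can be
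slow without regularity. In the next example, one problem defeats all parameter
choices. Let $\psi(z):=e^{-1/z^2}\sin^2(1/z)$, with $\psi(0):=0$. For
$x=(u,t,s,z)\in\R^2\times\R^2\times\R\times\R$, consider
\begin{equation}
 \min_x\ t_1+t_2-\tfrac12\norm u^2-s\psi(z)\quad\text{subject to}\quad
 \pm su_i-t_i\le0\ \ (i=1,2),\qquad\norm x^2-4\le0 .
 \label{eq:mfcq}
\end{equation}

\begin{proposition}
\label{prop:mfcq}
Problem \eqref{eq:mfcq} has $C^\infty$ data and a compact feasible set, and MFCQ
holds at every feasible point. For all $\beta,\rho\ge1$, there are initial pairs
arbitrarily close to a KKT pair from which Algorithm~\ref{alg:lalm}, with exact
model steps or with gradient steps, keeps $\norm{v(x_k)}$ equal to a positive
constant. The same is true for Algorithm~\ref{alg:safe} with $\Lambda\ge2$.
\end{proposition}

\begin{proof}
At a feasible point, $t_i\ge0$. In the direction $-x$, an active constraint
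$\pm su_i-t_i$ has derivative $-t_i\le0$, and the ball constraint, if active, has
derivative $-8$. Adding a small positive multiple of the direction that
increases $t_1$ and $t_2$ makes all these derivatives negative. So MFCQ holds.

Set $s:=(2\rho)^{-1/2}$. Let $\gamma:=\beta+1$ for model steps and
$\gamma:=\beta$ for gradient steps, and choose $\theta\in(0,\pi/3]$ with
$2(1-\cos\theta)=1/\gamma$. Let $\chi:=1/2+\cos\theta$ for model steps and
$\chi:=3/2$ for gradient steps. The function $\psi$ has local maximizers $z$
arbitrarily close to $0$ with $\psi(z)>0$. Fix one, and define
\[
 R^2:=\frac{s\psi(z)}\chi,\qquad u_k:=Re^{\mathrm ik\theta},\qquad
 w_k:=-\frac\gamma s(u_{k+1}-u_k).
\]
Let $x_k:=(u_k,0,s,z)$. Give the constraint $\pm su_i-t_i\le0$ the multiplier
$(1\pm w_{k,i})/2$, and give the ball constraint the multiplier $0$. As $z\to0$,
these pairs tend to a KKT pair, uniformly in $k$. For small $z$, the ball
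constraint and its linearizations along the sequence are negative, and the
projections below leave the other four components unchanged.

The multiplier update reads $sw_{k+1}=sw_k+u_{k+1}$. It holds because
$u_{k+2}-2u_{k+1}+u_k=-u_{k+1}/\gamma$. The multiplier that enters the primal
equation has the same form, with $w_k$ replaced by $\hat w_k$. Here
$s\hat w_k=sw_k+u_{k+1}$ for model steps, and $s\hat w_k=sw_k+u_k$ for gradient
steps. The $t$-components of the primal equation hold because each pair of
multipliers sums to $1$. The $z$-component holds because $\psi'(z)=0$. The
remaining components are
\[
 \beta(u_{k+1}-u_k)-u_k+s\hat w_k=0,\qquad\ip{\hat w_k}{u_k}=\psi(z).
\]
The first is the definition of $w_k$. For the second, note that
$\ip{sw_k}{u_k}=\gamma(1-\cos\theta)R^2=R^2/2$, so
$\ip{s\hat w_k}{u_k}=\chi R^2=s\psi(z)$. Thus the sequence is generated by the
algorithm, and $\norm{v(x_k)}=sR>0$. All multipliers involved have norm at most
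$\sqrt2$, so a safeguard with $\Lambda\ge2$ is never active.
\end{proof}

On a compact feasible set, MFCQ implies Assumption~\ref{ass:pl}(i) near that set;
see \cite[Lemma~2.1]{ZL}. Hence condition~(ii) cannot be dropped from
Theorem~\ref{thm:safe} when inequalities are present.

\section{Conclusion}
\label{sec:conclusion}

Under LICQ, the linearized ALM with a fixed penalty and the classical multiplier
update attains the optimal oracle complexity for general nonlinear programs, and
one gradient step per iteration already gives the rate $\cO(\eps^{-2})$. A bound
on the multipliers extends this rate to infeasible starts and to dependent
constraints that satisfy a PL condition. The examples show that the unmodified
method is not globally convergent and that MFCQ is not enough.

Some questions remain. The parameters depend on problem constants, the absolute
constants are conservative, and we have not optimized the constants in
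Theorem~\ref{thm:safe}. We also do not know whether the safeguard is needed under
Assumption~\ref{ass:pl} when the starting point is feasible.

\end{document}
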